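\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\def\defin#1{\textbf{\emph{#1}}}
\newcommand\Z{\mathbb{Z}}
\newcommand\RR{\mathcal{R}}
\newcommand\cost{\mathcal{C}}
\newcommand\CC{\mathscr{C}}
\newcommand\acting{\curvearrowright}
\newcommand\eps{\varepsilon}
\newcommand\ul{\mathfrak{u}}

\begin{document}
\title{Foldings, zero forcing and an exact formula for the cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an exact formula for the cost of every free probability measure preserving action of $F*_A(A\times\Z)$, where $A<F$ are finitely generated free groups. For a family of such groups indexed by finite bipartite graphs, which contains the recent counterexample to the fixed price problem, the cost is one plus a measurable zero forcing number. We deduce that a group of this family has fixed price if and only if the Karp--Sipser matching algorithm erases its graph. Rank gradients and combinatorial costs are given by the same formula.
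\end{abstract}

\tableofcontents

\section{Introduction}

The cost $\cost(a)$ of a probability measure preserving (p.m.p.) action $a$ of a countable group $\Gamma$ is the infimum of the measures of the graphings that generate its orbits \cite{Lev,Gab00}. It governs the growth of the rank of finite index subgroups \cite{AN} and the combinatorial cost of their Schreier graphs \cite{AT,CGS}. As in \cite{CGS}, we write $\CC_*(\Gamma)$ and $\CC^*(\Gamma)$ for the infimum and the supremum of the costs of the free actions. The supremum is attained by the Bernoulli shift \cite{AW}, and $\Gamma$ has \emph{fixed price} when the two numbers agree.

A group without fixed price was recently constructed by OpenAI \cite{OAI}. So the cost really is an invariant of the action, and one would like to know what it measures. The classical lower bound $1+\beta_1^{(2)}(\Gamma)$ of \cite{Gab02} does not see the action, and the argument of \cite{OAI} yields only a very small gap. The difficulty is that a generating graphing may use arbitrarily long edges. Short edges do not always suffice: the subgraphings of a Schreier graphing may stay far from the cost, even for a free group \cite{BGV}.

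We answer this question for the natural class of groups in which the example of \cite{OAI} lies. Let $F$ be free on a finite set $S$ and let $A<F$ be finitely generated. Represent $A$ as the group of words read along the loops at a base vertex of a finite connected oriented $S$-labelled graph in which every label occurs. Let $U$ be the vertex set of this graph. Given a p.m.p.\ action $F\acting(X,\mu)$, consider measurable fields $x\mapsto P_x$ of partitions of $U$. Such a field is \defin{folded} if, for any two edges $u\to w$ and $u'\to w'$ with the same label $s$, and almost every $x$,
\[
u,u'\text{ are in the same block of }P_x\iff w,w'\text{ are in the same block of }P_{s^{-1}x}.
\]
A field is \defin{complete} if the only folded field coarser than it is the constant field $\{U\}$. Our first main result is the following.

\begin{theo}[Theorem~\ref{th:centralizer}]\label{th:intro1}
For every free p.m.p.\ action $a$ of $F*_A(A\times\Z)$ on $(X,\mu)$,
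\[
\cost(a)=1+\inf\Bigl\{\int_X\bigl(\#U-\#P_x\bigr)\,d\mu(x):\ (P_x)_x\text{ complete}\Bigr\}.
\]
\end{theo}

Long edges have disappeared from the right-hand side. It is the least initial density from which a monotone nearest neighbour automaton with finitely many states invades the whole space.

For the following groups the automaton is a familiar one. Let $B$ be a finite bipartite graph, possibly with multiple edges. We call the vertices on one side \emph{variables} ($v\in V$) and those on the other side \emph{checks} ($c\in C$). Assume that no check is isolated, and order the edges $e\in E$ at each check. Writing $v(e)$ for the variable of $e$, put
\[
\Gamma_B=\Bigl\langle\, t,\ (s_v)_{v\in V},\ (b_e)_{e\in E}\ \Bigm|\ [t,b_e]\ \ (e\in E),\quad r_c=\prod_{e\ni c}s_{v(e)}b_e\ \ (c\in C)\Bigr\rangle .
\]
Let $g_e$ be the prefix of $r_c$ that precedes the factor $s_{v(e)}b_e$. An action $a\colon\Gamma_B\acting X$ defines a graph $B_X$ on $X\times(V\sqcup C)$, in which each $e\ni c$ joins $(x,c)$ to $(g_e^{-1}x,v(e))$. Start from a set $Z\subset X\times V$ of \emph{known} variables, and apply the following rule in successive rounds:
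\begin{quote}
if exactly one edge at a check leads to an unknown variable, then this variable becomes known.
\end{quote}
The set $Z$ is \defin{forcing} if almost every variable eventually becomes known. This is the bipartite form of zero forcing \cite{AIM}. The \defin{zero forcing number} $z(a)$ is the infimum of the measures of the forcing sets, each copy of $X$ having mass $1$.

\begin{theo}[Theorem~\ref{th:zero}]\label{th:intro2}
Every free p.m.p.\ action $a$ of $\Gamma_B$ satisfies
\[
\cost(a)=1+z(a).
\]
\end{theo}

The inequality $\le$ expresses that a relator allows one to recover the last missing edge on its boundary. The theorem says that no graphing does better than this procedure. To our knowledge, these are the first exact formulas for the cost of all the free actions of groups without fixed price.

We use the formula to settle the fixed price problem for the whole family. Let $\nu(B)$ be the maximal size of a matching of $B$. The \defin{reductions} of Karp and Sipser \cite{KS} act on a vertex $y$ of degree at most $2$, on either side of $B$:
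\begin{enumerate}
\item[(R0)] if $y$ is isolated, delete it;
\item[(R1)] if $y$ has a single neighbour, joined to it by one or two edges, delete both vertices;
\item[(R2)] if $y$ has two distinct neighbours, delete $y$ and merge them.
\end{enumerate}
Multiple edges are kept and are counted in the degrees. A \defin{core} of $B$ is a graph obtained by applying reductions for as long as possible.

\begin{theo}[Theorem~\ref{th:fixed}]\label{th:intro3}
We have $\CC_*(\Gamma_B)=1+\#V-\nu(B)$. Given any core of $B$, the group $\Gamma_B$ has fixed price if and only if this core is empty.
\end{theo}

When $B$ consists of two vertices joined by $d$ edges, the group is
\[
\Gamma(d)=\bigl\langle\, t,s,b_1,\dots,b_{d-1}\bigm| [t,b_1],\dots,[t,b_{d-1}],\ [t,\,sb_1sb_2\cdots sb_{d-1}s]\,\bigr\rangle .
\]

\begin{coro}[Corollary~\ref{cor:theta}]
The group $\Gamma(d)$ has fixed price if and only if $d\le2$. For $d\ge3$,
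\[
\CC_*(\Gamma(d))=1\qquad\text{and}\qquad\frac{2d}{d+2\sqrt{d-1}}\le\CC^*(\Gamma(d))\le2 .
\]
\end{coro}

The group of \cite{OAI} is $\Gamma(100)$. The gap obtained there is smaller than $10^{-18}$, whereas the corollary gives $\CC^*(\Gamma(100))>1.668$. Fixed price already fails for $\Gamma(3)$, which has four generators and three relators.

The formula passes to finite actions through \cite{AN,CGS}.

\begin{coro}[Corollary~\ref{cor:farber}]
Along every nested Farber sequence of $\Gamma_B$, the rank gradient is the limit of the normalized zero forcing numbers of the associated finite covers of $B$. Along an arbitrary Farber sequence, the $\ul$-combinatorial cost is one plus the zero forcing number of the ultraproduct.
\end{coro}

These results identify the cost with an explicit combinatorial optimum. They do not give a closed numerical value for the Bernoulli cost when fixed price fails, and we do not know one, even for $\Gamma(3)$.

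\medskip
The main tool is Theorem~\ref{th:fold}, which holds for any finitely generated group acting on a tree. It trades an arbitrary graphing, with arbitrarily small loss, for identifications of vertices lying over a same vertex of the tree. Its proof combines Stallings' foldings \cite{Sta} with the subdivision of graphings used by Gaboriau \cite[Section IV]{Gab00}. We apply it twice. On the Bass--Serre tree it gives a reduction to a relative cost in $F$, whose nontrivial inequality is due to \cite{OAI}. On a tree with a free $F$-action it computes this relative cost, which \cite{OAI} bounds from below by small cancellation methods. The cheap actions of Section~\ref{sec:fixed} are built from height functions, as in \cite{PW,OAI}.

\section{Preliminaries}

Unless otherwise stated, actions are free and p.m.p.\ on a standard probability space $(X,\mu)$, and null sets are ignored. The orbit equivalence relation of a subgroup $\Lambda<\Gamma$ is denoted by $\RR_\Lambda$.

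\subsection{Random objects and densities}

A \defin{random} object is an object that depends measurably and $\Gamma$-equivariantly on $x\in X$. Let $\Omega$ be a countable free $\Gamma$-set and $I$ a set of representatives of its orbits. The \defin{density} of a random subset $\omega\subset\Omega$ is
\[
|\omega|=\sum_{i\in I}\mu\{x: i\in\omega(x)\}.
\]
By invariance of $\mu$, a random bijection between two random subsets of free $\Gamma$-sets preserves the density. Choices indexed by $\Omega$ among countably many options can be made measurably and equivariantly: make them on $I$ and translate.

A Borel injection $X\to[0,1]$ gives, by freeness, a random total order on $\Gamma$, hence one on $\Omega$. So a random family of disjoint finite subsets of $\Omega$ has a random transversal, whose density we call the density of the family. It equals $\sum_{i\in I}\int\varphi_i\,d\mu$, where $\varphi_i$ is the inverse of the size of the member containing $i$, or $0$ if there is none.

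A \defin{random family of pairs} $L$ in a countable $\Gamma$-set $Y$ is a random subset $\omega$ of some free $\Gamma$-set, together with a random map $\omega\to Y\times Y$. We put $|L|=|\omega|$.

\subsection{Relative cost}

For $\Lambda<\Gamma'<\Gamma$, the \defin{relative cost} $\cost(\Gamma';\Lambda)$ is the infimum of the costs of the graphings $\Phi$ such that $\RR_\Lambda$ and $\Phi$ together generate $\RR_{\Gamma'}$.

Identify the orbit of $x$ with $\Gamma$ by $\gamma\mapsto\gamma^{-1}x$. A graphing becomes a random family of pairs in $\Gamma$, and its cost becomes the density. Conversely, a random family of pairs in $\Gamma/\Lambda$ can be lifted to $\Gamma$, and it then defines a graphing of the same cost. Therefore $\cost(\Gamma';\Lambda)$ is the infimum of the densities of the random families of pairs in $\Gamma/\Lambda$ whose connected components are the fibres of $\Gamma/\Lambda\to\Gamma/\Gamma'$.

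If $\Gamma$ is finitely generated, then $\cost(\Gamma;\Lambda)$ can be computed with graphings made of finitely many restrictions of elements of $\Gamma$. Indeed, split $\Phi$ into countably many such restrictions and keep the first $j$ of them, say $\Phi_j$. Then add each generator $s$ on the set of $x$ that $\RR_\Lambda$ and $\Phi_j$ do not connect to $sx$. The measure of this set tends to $0$ as $j\to\infty$.

\begin{lemm}\label{lem:relative}
Let $a$ be an action of $\Gamma$, and $G<\Gamma$ an infinite subgroup such that $\RR_G$ has cost $1$. Then $\cost(a)=1+\cost(\Gamma;G)$.
\end{lemm}
\begin{proof}
The inequality $\le$ is clear. Let $Y\subset X$ meet every $G$-orbit, with $\mu(Y)<\eps$. By the induction formula \cite[Proposition II.6]{Gab00}, the restriction of $\RR_\Gamma$ to $Y$ has cost $\cost(a)-1+\mu(Y)$ for the non-normalized measure. Together with $\RR_G$, it generates $\RR_\Gamma$.
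\end{proof}

\section{Graphings, foldings and relative cost}

\subsection{The folding theorem}

Let $\Gamma$ act on a countable tree $T$ and on a countable graph $K$. Let $f\colon K\to T$ be an equivariant surjective morphism of graphs, sending edges to edges. A pair of vertices of $K$ is \defin{vertical} if its members have the same image.

\begin{defi}
An equivalence relation on the vertices of $K$, made of vertical pairs, is \defin{folded} if it has the following property. Whenever two edges have the same image and their endpoints on one side are equivalent, so are their endpoints on the other side. For a family $L$ of vertical pairs, $\langle L\rangle$ denotes the smallest folded relation containing $L$. The family is \defin{complete} if $\langle L\rangle$ contains every vertical pair.
\end{defi}

\begin{theo}\label{th:fold}
Assume that $\Gamma$ is finitely generated and permutes the components of $K$ transitively. Let $\Lambda$ be the stabilizer of a component. Then, for every free p.m.p.\ action of $\Gamma$,
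\[
\cost(\Gamma;\Lambda)=\inf\bigl\{|L|: L\text{ a complete random family of vertical pairs}\bigr\}.
\]
\end{theo}

\begin{proof}
Let $L$ be complete, and add its pairs to $K$ as edges. The vertical pairs lying in a common component of $K\cup L$ form a folded relation containing $L$, so all vertical pairs do. Since $f$ is onto the connected graph $T$, the graph $K\cup L$ is connected. The components of $K$ are indexed by $\Gamma/\Lambda$, whence $\cost(\Gamma;\Lambda)\le|L|$.

For the converse, let $\Phi$ be a graphing of cost $c$, made of finitely many restrictions of group elements, that generates $\RR_\Gamma$ together with $\RR_\Lambda$. Fix an integer $k\ge2$.

\smallskip\noindent\emph{Step 1: subdivision.}
Let $u_0$ be a vertex in the component stabilized by $\Lambda$. The map $\gamma\mapsto\gamma u_0$ turns $\Phi$ into a random family of pairs of vertices, of density $c$, which connects $K$. Let $L_0$ be the subfamily of vertical pairs. For each other pair $(u,u')$, attach to $K$ a new path from $u$ to $u'$, and extend $f$ by mapping this path isomorphically onto the geodesic $[f(u),f(u')]$. Call $K'$ the resulting random graph.

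These geodesics have bounded length. So the \emph{new cells}, that is, the vertices and edges of $K'\setminus K$, form a random subset of a free $\Gamma$-set with finite density $N$. Each new path has one more edge than it has interior vertices.

\smallskip\noindent\emph{Step 2: states.}
A \emph{congruence} on $K'$ consists of an equivalence relation on vertices and one on edges, such that equivalent cells have the same image and equivalent edges have equivalent endpoints on each side. A class is \emph{thick} if it meets $K$, and \emph{thin} otherwise. The endpoints of a thick edge class are thick.

Given a random congruence with finite thin classes, let $n_0$ and $n_1$ be the densities of the families of thin vertex classes and of thin edge classes. Let $\theta\le N$ be the density of the new cells lying in thick classes. A \emph{state} is a random congruence, together with a random family $L\supset L_0$ of vertical pairs in $K$, such that:
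\begin{enumerate}
\item[(S1)] on the vertices of $K$ the congruence is $\langle L\rangle$, and two edges of $K$ are equivalent exactly when they have the same image and equivalent endpoints;
\item[(S2)] every thin class has fewer than $2k$ elements;
\item[(S3)] $|L|+n_1-n_0\le c+\theta/k$.
\end{enumerate}
We get a first state by taking $L=L_0$ and leaving each new cell alone in its class. By Step 1, (S3) is then an equality.

\smallskip\noindent\emph{Step 3: moves.}
To \emph{glue} two distinct vertex classes with the same image means the following. If one of them is thin, merge them; this removes one thin vertex class. If both are thick, add to $L$ a pair formed by a vertex of $K$ from each, and merge thick classes as needed to restore (S1); this does not affect the thin classes. In both cases, a gluing contributes one unit to $|L|-n_0$. Gluing a class to itself does nothing.

We allow two kinds of moves.

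\emph{Absorption} applies to a thin class with at least $k$ elements. Choose a cell of $K$ with the same image. In the case of a vertex, glue the two classes. In the case of an edge, glue the endpoints on both sides and merge the two edge classes. The contribution to the left-hand side of (S3) is $1$ in the first case, and at most $2-1$ in the second. At least $k$ new cells become thick, so the contribution to the right-hand side is at least $1$.

\emph{Folding} applies when all thin classes have fewer than $k$ elements. Take two distinct edge classes, at least one of them thin, with the same image and a common endpoint class. Glue their other endpoints, and merge the two edge classes. One thin edge class disappears and at most one gluing is made, so the contribution to the left-hand side of (S3) is at most $0$. The thin classes produced have fewer than $2k$ elements.

Suppose that a move is available with positive probability, giving priority to absorptions. We claim that a random set of moves of positive density can be performed at once. For each new cell $\sigma$ whose class can be absorbed, respectively folded, choose such a move equivariantly. Let $Q(\sigma)$ be the union of the thin classes that this move alters. It is a finite set of new cells. By countability, there are $\sigma_0$ and $Q_0$ such that the event
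\[
D=\{x:\ \sigma_0\text{ carries a move and }Q(\sigma_0)=Q_0\}
\]
has positive measure. Only finitely many $g\ne1$ satisfy $gQ_0\cap Q_0\ne\emptyset$. By freeness, some $D'\subset D$ of positive measure is disjoint from $gD'$ for all these $g$. Perform the moves carried by the cells $\gamma\sigma_0$ with $\gamma^{-1}x\in D'$. No thin class is altered by two of them, so their contributions add up. We obtain a new state, with a strictly smaller value of $n_0+n_1$.

\smallskip\noindent\emph{Step 4: termination.}
Iterate Step 3 transfinitely, taking unions of the congruences and of the families $L$ at countable limit ordinals. Such a union is a state. Indeed, (S1) holds because an increasing union of folded relations is folded. A thin class of the union is an increasing union of thin classes, so (S2) holds. For each new cell, the class is either eventually thick or eventually constant, so (S3) passes to the limit by monotone convergence.

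Since the real number $n_0+n_1$ decreases strictly, the process stops at a countable ordinal, in a state where almost surely no move is available.

\smallskip\noindent\emph{Step 5: the final state.}
Let $\overline K$ be the quotient of $K'$ by the final congruence. It is connected, because $L\supset L_0$. Two distinct edges of $\overline K$ with a common endpoint have distinct images in $T$. If one of them is thin, this is because no move is available; if both are thick, it follows from (S1). So $\overline K\to T$ sends paths without backtracking to paths without backtracking. Since $T$ is a tree, this map is injective. By (S1), the family $L$ is complete.

Assign to each thin vertex of $\overline K$ the first edge of a shortest path from it to the set of thick vertices. This edge is thin, and the assignment is injective. Hence $n_0\le n_1$, and (S3) gives
\[
|L|\le c+N/k .
\]
As $N$ does not depend on $k$, the theorem follows.
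\end{proof}

\subsection{Amalgamated products}

\begin{coro}\label{cor:excision}
Let $\Gamma=F*_AG$ be a finitely generated amalgamated product of arbitrary groups, and $a$ a free p.m.p.\ action of $\Gamma$. Then $\cost(\Gamma;G)=\cost(F;A)$. If $G$ is infinite and $\RR_G$ has cost $1$, then $\cost(a)=1+\cost(F;A)$.
\end{coro}

The inequality $\cost(a)\ge1+\cost(F;A)$, for $A$ infinite, was proved in \cite{OAI}.

\begin{proof}
Let $T$ be the Bass--Serre tree. Let $K$ have vertex set $\Gamma/G\sqcup\Gamma/A$, with one edge from $\gamma A$ to $\gamma G$ for each coset $\gamma A$. Define $f(\gamma G)=\gamma G$ and $f(\gamma A)=\gamma F$. The components of $K$ are indexed by $\Gamma/G$. Since $f$ is injective on edges, every equivalence relation made of vertical pairs is folded. So a family is complete exactly when it connects each fibre of $\Gamma/A\to\Gamma/F$. Theorem~\ref{th:fold} gives the first claim, and Lemma~\ref{lem:relative} the second.
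\end{proof}

\begin{theo}\label{th:centralizer}
In the setting of Theorem~\ref{th:intro1}, every free p.m.p.\ action $a$ of $F*_A(A\times\Z)$ satisfies
\[
\cost(a)=1+\inf\Bigl\{\int_X\bigl(\#U-\#P_x\bigr)\,d\mu(x):\ (P_x)_x\text{ complete}\Bigr\}.
\]
\end{theo}
\begin{proof}
The group $A\times\Z$ has fixed price $1$ \cite[Proposition VI.23]{Gab00}, so $\cost(a)=1+\cost(F;A)$. Apply Theorem~\ref{th:fold} to $F$ and its Cayley tree $T$. Take for $K$ the graph on $F\times U$ with an edge from $(\gamma,u)$ to $(\gamma s,w)$ for each edge $u\to w$ labelled $s$. Its components are indexed by $F/A$.

Let $L$ be a random family of vertical pairs. Its density is the expected number of pairs over the vertex $1\in T$. These pairs generate a partition $P_x$ of $U$, and there are at least $\#U-\#P_x$ of them. Conversely, every field of partitions comes from a family for which equality holds. By equivariance, the partition over $s$ is $P_{s^{-1}x}$, so the two notions of folding, and hence of completeness, agree.
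\end{proof}

\section{Group actions and zero forcing}

Let $B$ be as in the introduction, and put $F=\langle s_v,b_e\mid r_c\rangle$ and $A=\langle b_e: e\in E\rangle<F$. Then $\Gamma_B=F*_A(A\times\langle t\rangle)$. Let $\widetilde B$ be the graph on $F\times(V\sqcup C)$ in which each $e\ni c$ joins $(\gamma,c)$ to $(\gamma g_e,v(e))$. Random sets of vertices of $\widetilde B$ are the same thing as measurable sets of vertices of $B_X$.

Let $T$ be obtained from $\widetilde B$ by adding the elements of $F$ as vertices, and joining each variable $(\gamma,v)$ to $\gamma$ and to $\gamma s_v$.

\begin{lemm}\label{lem:tree}
The graph $T$ is a tree. In particular $\widetilde B$ is a forest.
\end{lemm}
\begin{proof}
Consider the simply connected Cayley complex of the presentation of $F$. Each edge labelled $b_e$ occurs exactly once among the boundaries of the $2$-cells. So each $2$-cell can be pushed in from its $b$-sides, onto the union of its $s$-sides and of a star joining its centre to their midpoints. This retracts the complex by deformation onto a copy of $T$.
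\end{proof}

\begin{theo}\label{th:zero}
Every free p.m.p.\ action $a$ of $\Gamma_B$ satisfies $\cost(a)=1+z(a)$.
\end{theo}

\begin{proof}
By Corollary~\ref{cor:excision}, we must show that $\cost(F;A)=z(a)$. We define an $F$-graph $K$ over $T$ as follows.
\begin{itemize}
\item Over $\gamma\in F$ there is one vertex, still denoted by $\gamma$.
\item Over a variable $p=(\gamma,v)$ there are two vertices $p^-$ and $p^+$, joined to $\gamma$ and to $\gamma s_v$ respectively.
\item Over a check $q$, whose neighbours are $p_1,\dots,p_d$ in this order, there are $d$ vertices $q_1,\dots,q_d$. The vertex $q_i$ is joined to $p_i^+$ and to $p_{i+1}^-$, with indices modulo $d$.
\end{itemize}
If $e$ is the $i$-th edge at the check, the vertices of $F$ adjacent to $p_i^+$ and to $p_{i+1}^-$ are of the form $\gamma$ and $\gamma b_e$, and every such pair occurs. So the components of $K$ are indexed by $F/A$, and Theorem~\ref{th:fold} applies.

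The only edges of $T$ with more than one preimage are those of $\widetilde B$. Therefore a relation is folded if and only if, at every check $q$ and for every $i$,
\begin{equation}\label{eq:folded}
p_i^-\sim p_i^+\iff q_{i-1}\sim q_i .
\end{equation}
We view $q_1,\dots,q_d$ as the corners of a polygon, whose \emph{side} $p_i$ joins $q_{i-1}$ to $q_i$.

By \eqref{eq:folded}, if $p^-\sim p^+$ holds for all sides of a polygon but one, it holds for the last one too. So a forcing set $Z$ gives a complete family $\{(p^-,p^+):p\in Z\}$, and $\cost(F;A)\le z(a)$.

Conversely, let $L$ be a complete family of finite density. Let $W_0$ be the set of variables carrying a pair of $L$. The pairs of $L$ over a check $q$ are chords of its polygon; let $m_q<\infty$ be their number. We are going to replace each chord by at most one variable.

Given $W_n$, let $H_n(q)$ be the graph on the corners of $q$ formed by the chords and by the sides that belong to $W_n$. Say that $q$ \emph{yields} the side $p$ at time $n$ if $p\notin W_n$ and the ends of $p$ are connected in $H_n(q)$. Let $W_{n+1}$ consist of $W_n$ and of all variables yielded at time $n$ by some check. Declare that $p^-\sim p^+$ when $p\in\bigcup_nW_n$, and that two corners of $q$ are equivalent when they are connected in some $H_n(q)$. This relation contains $L$ and satisfies \eqref{eq:folded}. By completeness, every variable lies in some $W_n$.

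Fix $q$. Starting from the chords, insert the sides one at a time, in the order in which they enter the sets $W_n$. Within each round, insert first those yielded by $q$. Each side yielded by $q$ raises the first Betti number of the graph by one. The final graph is connected, with $d$ vertices and $d+m_q$ edges, so its first Betti number is $m_q+1$. Hence $q$ yields at most $m_q+1$ sides.

Suppose that $q$ yields exactly $m_q+1$ sides, the last one being $p$, at time $n$. Once $p$ is inserted, the Betti number is already $m_q+1$. Every side lies on a cycle of the final graph, so a subgraph missing a side has Betti number at most $m_q$. Thus $p$ is the very last side to be inserted. In other words,
\begin{equation}\label{eq:last}
\text{every side of $q$ other than $p$ lies in $W_n$ or is yielded by $q$.}
\end{equation}

Let $Z$ consist of $W_0$ and, for each $q$, of the first $m_q$ sides yielded by $q$ (all of them if there are fewer). Then $|Z|\le|L|$. We show by induction that zero forcing from $Z$ reaches $W_n$. Let $p$ be yielded by $q$ at time $n$. If $p\notin Z$, then $p$ is the $(m_q+1)$-st side yielded by $q$. By \eqref{eq:last}, the other neighbours of $q$ lie in $W_n\cup Z$, so $p$ becomes known. Hence $Z$ is forcing and $z(a)\le|L|$.
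\end{proof}

\section{Fixed price}\label{sec:fixed}

The reductions change the graph, so it is convenient to separate the graph from the group. Fix a countable group $\Gamma$. A \defin{labelled graph} is a finite bipartite graph $B$ with elements $g_e\in\Gamma$, such that the graph on $\Gamma\times(V\sqcup C)$ joining $(\gamma,c)$ to $(\gamma g_e,v(e))$ is a forest. For a free action $\Gamma\acting X$, the forest $B_X$ and its zero forcing number $z(B_X)$ are defined as before. By Lemma~\ref{lem:tree}, the graph defining $\Gamma_B$ is a labelled graph for $\Gamma=\Gamma_B$.

\subsection{Acyclic matchings}

A measurable matching $M$ of $B_X$ is \defin{acyclic} if it admits a bounded measurable \emph{height} $h\colon M\to\Z$ with the following property: if an edge outside $M$ joins the check of $m\in M$ to the variable of $m'\in M$, then $h(m')<h(m)$. In finite graphs these are the uniquely restricted matchings of \cite{GHL}. Let $\alpha(B_X)$ be the supremum of the measures of the acyclic matchings. Replacing $h$ by $-h$ shows that $\alpha$ does not change when checks and variables are exchanged.

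\begin{lemm}\label{lem:alpha}
We have $z(B_X)=\#V-\alpha(B_X)$ and $\alpha(B_X)\le\nu(B)$.
\end{lemm}
\begin{proof}
By induction on the height, the variables missed by an acyclic matching form a forcing set. Conversely, given a forcing set $Z$, match each variable outside $Z$ to a check that makes it known, and take the number of the round as its height. No check is used twice. Keeping only the first $n$ rounds gives acyclic matchings whose measures tend to $\#V-|Z|$.

By K\H{o}nig's theorem, some set of $\nu(B)$ vertices meets every edge of $B$. Its preimage has measure $\nu(B)$ and meets every edge of $B_X$. This gives the second claim.
\end{proof}

\begin{lemm}\label{lem:reduce}
Let $B'$ be obtained from the labelled graph $B$ by a reduction. Then $B'$ has a labelling such that, for every free action,
\[
\nu(B)-\alpha(B_X)=\nu(B')-\alpha(B'_X).
\]
\end{lemm}
\begin{proof}
By symmetry we may assume that the reduced vertex $y$ is a check. The case (R0) is trivial. In the other cases $\#V$ drops by one, and so does $\nu$. For (R1), this is because some maximum matching matches $y$ to its only neighbour. For (R2), a matching of $B'$ lifts to a matching of $B$ which misses a neighbour of $y$ and can thus be extended; conversely, some maximum matching of $B$ covers $y$, and its other edges form a matching of $B'$. By Lemma~\ref{lem:alpha}, it remains to see that $z$ is unchanged.

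In case (R1), keep the labels, and let $v$ be the neighbour of $y$. Forcing in $B'_X$ is the same as forcing in $B_X$ with $X\times\{v\}$ known. If $y$ has degree $1$, this set becomes known in the first round. If $y$ has degree $2$, the vertices over $y$ and $v$ span a $2$-regular forest, that is, a union of bi-infinite lines. One known variable on a line forces the whole line, and there are sets of variables of arbitrarily small measure that meet every line. In both situations $z(B_X)=z(B'_X)$.

In case (R2), contract the two edges at every check over $y$. The result is a forest, and it equals $B'_X$ for labels that do not depend on the action. The two variables adjacent to a check over $y$ force each other. So a set is forcing in $B_X$ if and only if its image is forcing in $B'_X$. Taking images does not increase the measure, and every set of variables of $B'_X$ is the image of a set of the same measure.
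\end{proof}

\subsection{Bernoulli shifts}

The next lemma rests on the classical fact that random graphs have no small dense subgraphs. Related arguments appear in \cite{OAI,BGV}.

\begin{lemm}\label{lem:bernoulli}
Let $B$ be a labelled graph with at least one variable, all of whose checks have degree at least $3$. Then $z(B_X)>0$ for the Bernoulli shift $X=[0,1]^\Gamma$.
\end{lemm}
\begin{proof}
We may assume that $B$ is connected. After translating each copy of $X$, we may also assume that the labels are trivial on a spanning tree. The forest condition then says that the other labels freely generate a subgroup $H$. The restriction of the action to $H$ is a Bernoulli shift. Sending the generators of $H$ to independent uniform permutations of $n$ points gives a cover $B_n$ of $B$. Up to isomorphism, it has the same law as the cover defined by independent uniform permutations on all edges. Let $Z_n$ be the least size of a forcing set of $B_n$.

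We first check that
\begin{equation}\label{eq:transfer}
\limsup_n\ \mathbb E(Z_n)/n\le z(B_X).
\end{equation}
Let $Z$ be forcing in $B_X$ and let $\eps>0$. Choose $r$ such that $r$ rounds leave a measure less than $\eps$ unknown. Since degrees are bounded, we can approximate $Z$ by a set $Z'$ depending on finitely many coordinates, with $|Z'|\le|Z|+\eps$, for which $r$ rounds leave at most $2\eps$ unknown. Give independent marks to the $n$ points, and apply in $B_n$ the local rule defining $Z'$. Then add all variables that are unknown after $r$ rounds. This produces a forcing set. Each nontrivial element of $H$ fixes $o(n)$ points on average, so its expected size is at most $(|Z|+3\eps+o(1))n$. This proves \eqref{eq:transfer}.

Let $b$ be the number of vertices of $B$ and $\Delta$ its maximal degree. Let $m=\lfloor\delta n\rfloor$, where $0<\delta<1/11$. Suppose that $Z_n\le m$, and run the process from an optimal set, one variable at a time. Since there are at least $n$ variables, it takes at least $5m$ steps. The initial set, together with the checks and variables of the first $5m$ steps, has at most $11m$ vertices. It spans at least $15m$ edges, since it contains all neighbours of these checks.

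We bound the probability that some set of $11m$ vertices spans $15m$ edges. Choose the set, and then $15m$ half-edges at its checks. The probability that all of them lead into the set is at most $(11m/n)^{15m}$. Therefore
\[
\mathbb P(Z_n\le m)\le\binom{bn}{11m}\,2^{11m\Delta}\Bigl(\frac{11m}{n}\Bigr)^{15m}
\le\Bigl((eb2^{\Delta})^{11}(11\delta)^{4}\Bigr)^{m}.
\]
For $\delta$ small this tends to $0$, and \eqref{eq:transfer} gives $z(B_X)\ge\delta$.
\end{proof}

\subsection{The classification}

\begin{theo}\label{th:fixed}
We have $\CC_*(\Gamma_B)=1+\#V-\nu(B)$. Given any core $B'$ of $B$, the group $\Gamma_B$ has fixed price if and only if $B'$ is empty.
\end{theo}

\begin{proof}
By Theorem~\ref{th:zero} and Lemmas~\ref{lem:alpha} and~\ref{lem:reduce}, every free action $a$ on $X$ satisfies
\begin{equation}\label{eq:gap}
\cost(a)-\bigl(1+\#V-\nu(B)\bigr)=\nu(B)-\alpha(B_X)=\nu(B')-\alpha(B'_X)\ge0 .
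\end{equation}

We first make this quantity arbitrarily small. Let $M_0$ be a maximum matching of $B$. Put $\kappa(e)=0$ for $e\in M_0$, and $\kappa(e)=1$ otherwise. If $e_1,\dots,e_d$ are the edges at a check $c$, with indices modulo $d$, set $\chi(b_{e_i})=\kappa(e_{i+1})-\kappa(e_i)$. Together with $\chi(s_v)=\chi(t)=0$, this defines a homomorphism $\chi\colon\Gamma_B\to\Z$ such that $\chi(g_{e_i})=\kappa(e_i)-\kappa(e_1)$.

Let $\Gamma_B$ act diagonally on $X\times\Z/n\Z$, through $\chi$ on the second factor. Over a point $(x,j)$, give height $j$ to the variables and height $j+\kappa(e_1)$ to the check $c$. Along a lift of $e$, the height of the variable is that of the check minus $\kappa(e)$. So the lifts of $M_0$ of heights $1,\dots,n-1$ form an acyclic matching of measure $(1-1/n)\nu(B)$. This proves the formula for $\CC_*$.

If $B'$ is empty, then \eqref{eq:gap} vanishes for every action, and $\Gamma_B$ has fixed price.

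Assume now that $B'$ is not empty, so that all its degrees are at least $3$. Let $X$ be the Bernoulli shift. By K\H{o}nig's theorem, there are sets $V_0$ of variables and $C_0$ of checks which together meet all edges of $B'$, with $\#V_0+\#C_0=\nu(B')>0$. By symmetry we may assume that $V_0\ne\emptyset$. Let $B''$ be the subgraph spanned by $V_0$ and the checks outside $C_0$. These checks have all their neighbours in $V_0$, so Lemma~\ref{lem:bernoulli} applies to $B''$. In an acyclic matching of $B'_X$, the edges with a check over $C_0$ have measure at most $\#C_0$, and the others form an acyclic matching of $B''_X$. Hence
\[
\alpha(B'_X)\le\#C_0+\#V_0-z(B''_X)<\nu(B'),
\]
and the Bernoulli shift has cost larger than $\CC_*(\Gamma_B)$.
\end{proof}

\begin{coro}\label{cor:theta}
The group $\Gamma(d)$ has fixed price if and only if $d\le2$. For $d\ge3$ and $\lambda=2\sqrt{d-1}$, we have $\CC_*(\Gamma(d))=1$ and $2d/(d+\lambda)\le\CC^*(\Gamma(d))\le2$.
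\end{coro}
\begin{proof}
Only the lower bound on $\CC^*$ remains to be proved. We adapt the spectral estimate for zero forcing of \cite{KKS}. Let $X$ be the Bernoulli shift. The orthogonal complement of the constants in $L^2(X)$ is a multiple of the regular representation. On it, the operator $D=\sum_eg_e$ has the norm of the adjacency operator of the $d$-regular tree, which is $\lambda$ \cite{Kes}.

Split an acyclic matching of measure $2\beta>0$ into two parts of measure $\beta$, the heights in the first being at most those in the second. Let $Y\subset X$ be the set of checks of the first part, and $Y'\subset X$ the set of variables of the second. No edge joins $Y$ to $Y'$, so
\[
0=\langle D\mathbf 1_{Y'},\mathbf 1_Y\rangle\ge d\beta^2-\lambda\beta(1-\beta).
\]
Thus $\beta\le\lambda/(d+\lambda)$, and the cost $2-\alpha(B_X)$ is at least $2d/(d+\lambda)$.
\end{proof}

\section{Farber sequences}

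A sequence $(\Gamma_n)_n$ of finite index subgroups of $\Gamma$ is \emph{Farber} if, for each $\gamma\ne1$, the proportion of points of $\Gamma/\Gamma_n$ fixed by $\gamma$ tends to $0$. Let $a_n$ be the action on $\Gamma/\Gamma_n$, and $a_\ul$ the ultraproduct along a non principal ultrafilter $\ul$. The definition of $z$ makes sense for these actions. In particular, $z(a_n)$ is the least size of a forcing set in a finite cover of $B$, divided by the degree of the cover.

\begin{coro}\label{cor:farber}
Let $(\Gamma_n)_n$ be a Farber sequence of $\Gamma=\Gamma_B$. The $\ul$-combinatorial cost of $(a_n)_n$ equals $1+z(a_\ul)$. If the sequence is nested, then
\[
\lim_n\frac{\operatorname{rank}(\Gamma_n)-1}{[\Gamma:\Gamma_n]}=\lim_n z(a_n).
\]
\end{coro}
\begin{proof}
By \cite{CGS}, the $\ul$-combinatorial cost is $\cost(a_\ul)$, and $a_\ul$ has a free standard factor with the same cost. Enlarge this factor so that it contains a sequence of forcing sets whose measures tend to $z(a_\ul)$. Both $\cost$ and $z$ can only increase on passing to a factor. So the enlarged factor has the same $\cost$ and the same $z$ as $a_\ul$, and Theorem~\ref{th:zero} applies to it.

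If the sequence is nested, the profinite action $a$ is free, and the left-hand limit is $\cost(a)-1$ by \cite[Theorem 1]{AN}. This equals $z(a)$. Forcing sets lift to covers, so $z(a_n)$ is non-increasing and at least $z(a)$. Conversely, as in the proof of \eqref{eq:transfer}, approximate a forcing set of $a$ by a set defined at a finite level $n$, and add the variables that are unknown after $r$ rounds. This gives a forcing set of $a_n$ whose measure exceeds that of the original one by as little as we wish.
\end{proof}

\end{document}
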